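\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alg}[theorem]{Algorithm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\popo}{\mathbb{P}^1 \times \mathbb{P}^1}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Resolving double points in $\popo$]{An elementary resolution of
double points in $\popo$ with ACM support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fat points, cellular resolutions, multiprojective spaces,
arithmetically Cohen-Macaulay}
\subjclass{13D02, 13D40, 13H10}

\begin{abstract}
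Guardo and Van Tuyl determined the bigraded minimal free resolution of a set
$Z$ of double points in $\popo$ whose support is arithmetically
Cohen-Macaulay (ACM). We give a short proof of their theorem, including the
resolutions of the intermediate schemes in their algorithm. The proof uses
only that two flags in a vector space have a common basis and that a
star-shaped set is contractible. It also gives the maps of the resolution
and a closed formula for the shifts.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

The coordinate ring of a set of fat points in $\popo$ need not be
Cohen-Macaulay, and when it is not, its minimal free resolution is known only
for special families; see, for example, \cite{BM,FG,GVT2}. This paper is about
one of these families, the double points with arithmetically Cohen-Macaulay
support.

Let $S=k[x_0,x_1,y_0,y_1]$, with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$. A
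finite set $X\subseteq\popo$ is {\bf arithmetically Cohen-Macaulay} (ACM) if
$S/I_X$ is a Cohen-Macaulay ring. Its points then form the Ferrers diagram of
a partition $\lambda$. The set of {\bf double points} $Z$ with {\bf support}
$X$ is the scheme defined by $I_Z=\bigcap_{P\in X}I_P^2$.

Guardo and Van Tuyl \cite{GVT2} showed how to compute the bigraded minimal
free resolution of $I_Z$ from $\lambda$. They begin with a larger scheme $Y$,
the completion of $Z$, which they resolve using the classification of ACM fat
points in \cite{GVT1}. They then adjoin the generators of $I_Z$ found by
Guardo \cite{Gu} one at a time, computing a colon ideal and proving that a
mapping cone is minimal at each step.

A shorter route was found by Cooper, Fatabbi, Guardo, Lorenzini, Migliore,
Nagel, Seceleanu, Szpond, and Van Tuyl \cite[Sections 2 and 4]{C9}, as a case
of a general theory of powers of codimension two ideals. They check that $X$,
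as a union of lines in $\pr^3$, is locally a complete intersection. From the
resolution of $I_X$ they build a complex, which resolves
$\operatorname{Sym}^2 I_X$ by an acyclicity lemma. A theorem of Tchernev
\cite{Tc} identifies this module with $I_X^2$, and a depth argument gives
$I_X^2=I_Z$. Since this method concerns powers of $I_X$, it treats $Z$ but not
the schemes between $Z$ and $Y$.

Our proof treats all of these schemes at once, and it needs no prior knowledge
of the generators or syzygies of $I_X$, $I_Y$, or $I_Z$. It has three steps:
\begin{enumerate}
\item[$\bullet$] Using $(H,V)^2=(H^2,V)\cap(H,V^2)$, we express the ideal in
terms of two chains of principal ideals of $k[x_0,x_1]$ and two chains of
principal ideals of $k[y_0,y_1]$ (see Lemma \ref{decomposition}).
\item[$\bullet$] Two chains of subspaces have a common basis. This gives a
$k$-basis of $S$ in which our ideal behaves like a monomial ideal (see Lemma
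\ref{membership}).
\item[$\bullet$] We write down a free complex on a staircase region of the
plane. In our basis it is a direct sum of chain complexes of star-shaped sets,
so it is a resolution (see Theorem \ref{main}).
\end{enumerate}
Section 5 reads off the theorem of \cite{GVT2} in its original form. In
Section 6 we also recover the bound on the total Betti numbers proved there,
which answers a case of a question of R\"omer \cite{R}.

Several ideas are borrowed. The completion and the intermediate schemes come
from \cite{Gu,GVT2}. The common basis of two flags is classical; it is the
linear form of Birkhoff's theorem that two chains in a modular lattice
generate a distributive lattice \cite{Bi}. Testing a labeled cell complex one
monomial at a time is the method of Bayer and Sturmfels \cite{BS}. The
staircase that we use for $Z$ occurs, as the square of a path, in the work of
Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega, and Spiroff \cite{C7}
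on powers of square-free monomial ideals; see also \cite{EN}. Our contribution
is the observation that the first two steps make the monomial method available
for $I_Z$, although $I_Z$ is in general not a monomial ideal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

As in \cite{GVT2}, the field $k$ is algebraically closed of characteristic
zero. This is used only to quote Theorem \ref{ACM}. We write
$S_x=k[x_0,x_1]$ and $S_y=k[y_0,y_1]$, so that $S=S_x\otimes_k S_y$. The
symbol $\preceq$ denotes the componentwise order on pairs.

\subsection{ACM sets of points}
Let $R_1,\ldots,R_r$ and $Q_1,\ldots,Q_t$ be the distinct first and second
coordinates of the points of a nonempty finite set $X\subseteq\popo$. We think
of $P_{i,j}=R_i\times Q_j$ as lying in row $i$ and column $j$ of a grid. Its
ideal is $(H_i,V_j)$, where the linear forms $H_i\in S_x$ and $V_j\in S_y$
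vanish at $R_i$ and $Q_j$. Number the rows, and also the columns, by
decreasing number of points of $X$, and let $\lambda_i$ be the number of
points of $X$ in row $i$.

\begin{theorem}[{\cite[Theorem 4.8]{VT}}]\label{ACM}
The set $X$ is ACM if and only if the numbers of points in its columns form
the partition conjugate to $\lambda=(\lambda_1,\ldots,\lambda_r)$.
\end{theorem}

In this case the first $j$ columns contain $\sum_i\min(\lambda_i,j)$ points,
so row $i$ has exactly $\min(\lambda_i,j)$ points in them. Thus
$X=\{P_{i,j}\mid j\le\lambda_i\}$ is the Ferrers diagram of $\lambda$. This is
all that we use of the ACM hypothesis.

\begin{convention}\label{convention}
From now on $X=\{P_{i,j}\mid j\le\lambda_i\}$, and $Z$ is the set of double
points with support $X$. Let $t_1<\cdots<t_n$ be the distinct parts of
$\lambda$, let $t_0=0$, and let $r_p=\#\{i\mid\lambda_i>t_{n-p}\}$. Then
$0=r_0<r_1<\cdots<r_n=r$. For $0\le p,q\le n$ we set
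\[A_p=H_1\cdots H_{r_p}\quad\text{and}\quad B_q=V_1\cdots V_{t_q},\]
so that $A_0=B_0=1$.
\end{convention}

For $0\le p,q<n$, the {\bf block} $(p,q)$ consists of the points $P_{i,j}$
with $r_p<i\le r_{p+1}$ and $t_q<j\le t_{q+1}$. Its rows have
$\lambda_i=t_{n-p}$. Hence $X$ is the union of the blocks with $p+q<n$.

\begin{example}\label{running}
We use the example $\lambda=(6,5,3,1,1)$ of \cite{GVT2} throughout. Here
$n=4$, $(r_0,\ldots,r_4)=(0,1,2,3,5)$, and $(t_0,\ldots,t_4)=(0,1,3,5,6)$. The
blocks and the multiplicities of $Z$ are
\[
\begin{array}{|c|cc|cc|c|}
\hline
2&2&2&2&2&2\\ \hline
2&2&2&2&2&0\\ \hline
2&2&2&0&0&0\\ \hline
2&0&0&0&0&0\\
2&0&0&0&0&0\\ \hline
\end{array}
\]
\end{example}

\subsection{Two identities}
After a linear change of coordinates $H_i$ and $V_j$ are variables, so
\begin{equation}\label{square}
(H_i,V_j)^2=(H_i^2,V_j)\cap(H_i,V_j^2).
\end{equation}
Next, for $1\le p,q\le n$ and $d,e\ge1$, we have
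\begin{equation}\label{rectangle}
\bigcap_{i\le r_p,\ j\le t_q}(H_i^d,V_j^e)=(A_p^d,B_q^e).
\end{equation}
Indeed, the $H_i$ are pairwise coprime, as are the $V_j$, so the natural maps
\[S_x/(A_p^d)\to\bigoplus_{i\le r_p}S_x/(H_i^d)\quad\text{and}\quad
S_y/(B_q^e)\to\bigoplus_{j\le t_q}S_y/(V_j^e)\]
are injective. Their tensor product over $k$ is the natural map
$S/(A_p^d,B_q^e)\to\bigoplus_{i,j}S/(H_i^d,V_j^e)$, which is therefore
injective too.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The schemes between $Z$ and its completion}

In this section we fill some of the empty blocks with simple points, and we
decompose the ideal of the resulting scheme. Let
\[T=\{(p,q)\in\{0,\ldots,n\}^2\mid p+q\ge n\}.\]

\begin{definition}
A subset $D\subseteq T$ is {\bf admissible} if it is closed upward in $T$
under $\preceq$ and contains every pair with $p=n$ or $q=n$. The scheme $Z_D$
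gives the points of the block $(p,q)$ multiplicity $2$ if $p+q<n$,
multiplicity $0$ if $(p,q)\in D$, and multiplicity $1$ otherwise. We write
$I_D$ for its ideal.
\end{definition}

The largest admissible set is $T$, and $Z_T=Z$. The smallest, which we call
$D_0$, consists of the pairs with $p=n$ or $q=n$. The scheme $Y=Z_{D_0}$ has a
simple point at every grid point outside $X$. It is the {\bf completion} of
$Z$ introduced in \cite{Gu}.

\begin{lemma}\label{decomposition}
If $D$ is admissible, then, with $p$ and $q$ ranging over $0,\ldots,n-1$,
\[
I_D=\bigcap_{p+q<n}(A_{p+1}^2,B_{q+1})\ \cap
\bigcap_{p+q<n}(A_{p+1},B_{q+1}^2)\ \cap
\bigcap_{(p,q)\notin D}(A_{p+1},B_{q+1}).
\]
\end{lemma}

\begin{proof}
Both index sets are closed downward. So $X$ is the union of the rectangles
$\{P_{i,j}\mid i\le r_{p+1},\ j\le t_{q+1}\}$ with $p+q<n$, and the support of
$Z_D$ is the union of those with $(p,q)\notin D$. Now apply \eqref{square} and
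\eqref{rectangle}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A basis for $I_D$}

We now choose a $k$-basis of $S$ to take the place of the monomials. The
following fact is standard, and we include its proof.

\begin{lemma}\label{flags}
Given two chains of subspaces of a finite dimensional vector space, there is a
basis such that every member of either chain is spanned by a subset of it.
\end{lemma}

\begin{proof}
Take bases $e_1,\ldots,e_m$ and $f_1,\ldots,f_m$ whose initial segments span
the members of the first and second chain, respectively. The height of a
nonzero vector is the largest $i$ such that $e_i$ occurs in it. For
$j=2,\ldots,m$ in turn, as long as $f_j$ has the same height as an earlier
$f_i$, lower its height by subtracting a multiple of $f_i$. This preserves the
span of each initial segment of the $f_j$. At the end the heights are
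$1,\ldots,m$ in some order, so the $f_j$ of height at most $h$ span the same
space as $e_1,\ldots,e_h$.
\end{proof}

Apply Lemma \ref{flags} in each degree of $S_x$ to the chains
\[(A_0)\supseteq\cdots\supseteq(A_n)\quad\text{and}\quad
(A_0^2)\supseteq\cdots\supseteq(A_n^2),\]
and in each degree of $S_y$ to the chains $(B_q)$ and $(B_q^2)$. The products
of an element of the resulting basis of $S_x$ with an element of the resulting
basis of $S_y$ form a $k$-basis $\B$ of $S$.

A {\bf coordinate} subspace of $S$ is one spanned by a subset of $\B$. Sums
and intersections of coordinate subspaces correspond to unions and
intersections of these subsets. By construction, the ideals $(A_p)$,
$(A_p^2)$, $(B_q)$, and $(B_q^2)$ of $S$ are coordinate subspaces. For
$w\in\B$ and $e=1,2$, put
\[\mu_e=\max\{p\mid A_p^e\text{ divides }w\}\quad\text{and}\quad
\nu_e=\max\{q\mid B_q^e\text{ divides }w\}.\]

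\begin{lemma}\label{membership}
The ideal $I_D$ is a coordinate subspace. It contains $w\in\B$ if and only if
\[\mu_2+\nu_1\ge n,\qquad \mu_1+\nu_2\ge n,\qquad\text{and}\qquad
(\mu_1,\nu_1)\in D.\]
\end{lemma}

\begin{proof}
The ideal $(A_{p+1}^d,B_{q+1}^e)$, where $d,e\in\{1,2\}$, is a coordinate
subspace, and it omits $w$ exactly when $(\mu_d,\nu_e)\preceq(p,q)$. So an
intersection of such ideals over a downward closed set of pairs $(p,q)$ omits
$w$ exactly when $(\mu_d,\nu_e)$ lies in that set. Apply this to the three
intersections in Lemma \ref{decomposition}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The resolution of $I_Z$}

Fix an admissible set $D$, and consider the staircase region
\[\Delta_D=\bigcup_{(p,q)\in D}[p,n]\times[q,n]\subseteq\mathbb{R}^2,\]
subdivided by the integer grid. Its cells are the vertices, edges, and squares
\[c=[p,p']\times[q,q']\subseteq[0,n]^2\quad\text{with}\quad(p,q)\in D,\quad
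p'\in\{p,p+1\},\quad q'\in\{q,q+1\}.\]
We give the cell $c$ the {\bf label}
\begin{equation}\label{label}
F_c=A_{p'}A_{n-q}B_{q'}B_{n-p},\qquad
\deg F_c=(r_{p'}+r_{n-q},\ t_{q'}+t_{n-p}).
\end{equation}
Passing to a proper face $c'$ lowers $p'$ or $q'$, or raises $p$ or $q$. Hence
$F_c/F_{c'}$ is a form of positive degree.

Let $C_\bullet(\Delta_D;S)$ be the cellular chain complex of $\Delta_D$ with
coefficients in $S$. The chains in which the coefficient of each cell $c$ is
divisible by $F_c$ form a subcomplex $\F_\bullet$. The module $\F_i$ is free
on the elements $e_c=F_c\cdot c$ with $\dim c=i$, so
\[\F_i\cong\bigoplus_{\dim c=i}S(-\deg F_c)\quad\text{and}\quad
\partial e_c=\sum_{c'}\pm\frac{F_c}{F_{c'}}\,e_{c'},\]
where $c'$ runs over the facets of $c$, with the usual incidence signs. Let
$\epsilon:\F_0\to S$ add the coefficients of a chain, so that
$\epsilon(e_c)=F_c$. We can now prove the main result.

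\begin{theorem}\label{main}
For every admissible set $D$, the complex
\[0\longrightarrow\F_2\stackrel{\partial}{\longrightarrow}\F_1
\stackrel{\partial}{\longrightarrow}\F_0
\stackrel{\epsilon}{\longrightarrow}I_D\longrightarrow0\]
is a bigraded minimal free resolution of $I_D$. For $D=T$ it resolves $I_Z$.
\end{theorem}

\begin{proof}
Let $c=[p,p']\times[q,q']$ be a cell. Since $p+q\ge n$, we have $n-q\le p'$
and $n-p\le q'$. Comparing the exponents of each $H_i$ and $V_j$ gives
\[(F_c)=(A_{p'})\cap(A_{n-q}^2)\cap(B_{q'})\cap(B_{n-p}^2).\]
So $(F_c)$ is a coordinate subspace. It contains $w\in\B$ if and only if
$p'\le\mu_1$, $n-q\le\mu_2$, $q'\le\nu_1$, and $n-p\le\nu_2$, that is, if and
only if $c$ lies in the rectangle
\[K_w=[n-\nu_2,\ \mu_1]\times[n-\mu_2,\ \nu_1].\]
(An interval $[a,b]$ with $a>b$ is empty.) Therefore, as a complex of vector
spaces,
\[\F_\bullet=\bigoplus_{w\in\B}w\cdot C_\bullet(\Delta_D\cap K_w;k).\]

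The set $\Delta_D$ is closed upward in $[0,n]^2$. So if a point lies in
$\Delta_D\cap K_w$, then so does the segment joining it to the largest point
$(\mu_1,\nu_1)$ of $K_w$. Thus $\Delta_D\cap K_w$ is either empty or
star-shaped, and in the second case it is contractible. It is nonempty if and
only if $K_w\ne\emptyset$ and $(\mu_1,\nu_1)\in D$. By Lemma \ref{membership},
this says exactly that $w\in I_D$.

It follows that $\F_\bullet$ has no homology in positive degrees, and that
$\epsilon$ maps $H_0(\F_\bullet)$ isomorphically onto the span of
$\B\cap I_D$, which is $I_D$. The resolution is minimal because every
$F_c/F_{c'}$ has positive degree.
\end{proof}

\begin{example}
For Example \ref{running}, we draw $\Delta_T$ with $p$ increasing downward and
$q$ increasing to the right, and we replace each vertex by the degree of its
label:
\[
\begin{array}{ccccccccc}
&&&&&&&&(0,12)\\
&&&&&&&&|\\
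&&&&&&(2,10)&-&(1,11)\\
&&&&&&|&&|\\
&&&&(4,6)&-&(3,8)&-&(2,9)\\
&&&&|&&|&&|\\
&&(6,2)&-&(5,4)&-&(4,6)&-&(3,7)\\
&&|&&|&&|&&|\\
(10,0)&-&(8,1)&-&(7,3)&-&(6,5)&-&(5,6)
\end{array}
\]
The ideal $I_Z$ has $15$ generators, $20$ first syzygies, and $6$ second
syzygies. The six squares are the six empty blocks of Example \ref{running}.
Their degrees are $(3,11)$, $(5,8)$, $(4,9)$, $(8,4)$, $(7,6)$, and $(6,7)$,
in agreement with \cite[Section 5]{GVT2}.
\end{example}

\begin{remark}
The label of the vertex $(p,q)$ is the product of $A_pB_{n-p}$ and
$A_{n-q}B_q$, and both factors vanish on $X$. Hence $I_Z=I_X^2$. Guardo,
Harbourne, and Van Tuyl \cite{GHVT} first proved this equality, by the same
factorization.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The algorithm}

By Theorem \ref{main} and \eqref{label}, the shifts can be listed without any
recursion.

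\begin{alg}\label{algorithm}
(Shifts in the resolution of $I_Z$)

\smallskip
\noindent{\bf Input:} The partition $\lambda$ of the ACM support of $Z$.

\noindent{\bf Output:} The shifts in $\F_0$, $\F_1$, and $\F_2$, with
multiplicity.

\smallskip
\noindent Step 1: Compute $n$ and the numbers $r_p$ and $t_q$ of Convention
\ref{convention}.

\noindent Step 2: For each $(p,q)\in T$, record the shifts
\[
\begin{array}{lll}
(r_p+r_{n-q},\ t_q+t_{n-p})&\text{in }\F_0,&\\
(r_{p+1}+r_{n-q},\ t_q+t_{n-p})&\text{in }\F_1,&\text{if }p<n,\\
(r_p+r_{n-q},\ t_{q+1}+t_{n-p})&\text{in }\F_1,&\text{if }q<n,\\
(r_{p+1}+r_{n-q},\ t_{q+1}+t_{n-p})&\text{in }\F_2,&\text{if }p,q<n.
\end{array}
\]
\end{alg}

To recover the recursive statement of Guardo and Van Tuyl, we recall the
notation of \cite[Sections 3 and 4]{GVT2}. The {\bf base corners} are the
positions $(i,\lambda_i+1)$ with $\lambda_i<\lambda_{i-1}$. The {\bf corners}
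are the base corners together with the positions $(i,j')$ such that $(i,j)$
and $(i',j')$ are base corners with $i>i'$. List the corners in decreasing
lexicographic order, and let $N$ be their number.

Let $\M_0$ be the $r\times\lambda_1$ matrix of multiplicities of $Y$. If
$(i,j)$ is the $\ell$th corner, obtain $\M_\ell$ from
$\M_{\ell-1}=(m_{g,h})$ by setting to zero all entries in positions
$\succeq(i,j)$, and put
\[F_\ell=\prod_{g<i}H_g^{m_{g,j}}\prod_{h<j}V_h^{m_{i,h}},\qquad
(u,v)=\deg F_\ell,\qquad
a=\sum_{g\ge i}m_{g,j},\qquad b=\sum_{h\ge j}m_{i,h}.\]
(The entries used in $F_\ell$ are still those of $\M_0$.) Finally, set
$I_0=I_Y$ and $I_\ell=(I_{\ell-1},F_\ell)$.

\begin{theorem}[{\cite[Theorems 2.2 and 4.4, Algorithm 5.1]{GVT2}}]
\label{original}
With this notation, the following hold.
\begin{enumerate}
\item[$(i)$] The minimal free resolution of $I_0$ has two free modules, with
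shifts
\begin{align*}
&\{(2r,0),(r,\lambda_1),(0,2\lambda_1)\}\cup
\{(i-1,\lambda_1+\lambda_i),(i+r-1,\lambda_i)\mid\lambda_i<\lambda_{i-1}\},\\
&\{(2r,\lambda_r),(r,\lambda_1+\lambda_r)\}\cup
\{(i-1,\lambda_1+\lambda_{i-1}),(i+r-1,\lambda_{i-1})\mid
\lambda_i<\lambda_{i-1}\}.
\end{align*}
\item[$(ii)$] For $1\le\ell\le N$, the minimal free resolution of $I_\ell$ is
obtained from that of $I_{\ell-1}$ by adding the summands
\[S(-u,-v),\qquad S(-u-a,-v)\oplus S(-u,-v-b),\qquad S(-u-a,-v-b)\]
in homological degrees $0$, $1$, and $2$, respectively.
\item[$(iii)$] $I_N=I_Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The indices with $\lambda_i<\lambda_{i-1}$ are $i=r_p+1$ for $0<p<n$, and for
them $\lambda_i=t_{n-p}$ and $\lambda_{i-1}=t_{n-p+1}$. The region
$\Delta_{D_0}$ is a path. By \eqref{label}, its vertices $(p,n)$ and $(n,n-p)$
have degrees $(r_p,\lambda_1+t_{n-p})$ and $(r+r_p,t_{n-p})$. For
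$1\le p\le n$, its edges $[p-1,p]\times\{n\}$ and $\{n\}\times[n-p,n-p+1]$
have degrees $(r_p,\lambda_1+t_{n-p+1})$ and $(r+r_p,t_{n-p+1})$. So Theorem
\ref{main} gives $(i)$.

The corners are the positions $(r_p+1,t_q+1)$ with $(p,q)\in T\setminus D_0$.
Let $D_\ell$ be the union of $D_0$ and the pairs $(p,q)$ of the first $\ell$
corners. It is admissible because the lexicographic order refines $\preceq$,
and $\M_\ell$ is the matrix of multiplicities of $Z_{D_\ell}$.

Suppose that the $\ell$th corner comes from $(p,q)$. Then $D_{\ell-1}$
contains $(p+1,q)$ and $(p,q+1)$, but not $(p,q)$. So column $t_q+1$ of
$\M_{\ell-1}$ has twos down to row $r_{n-q}$, then ones down to row $r_{p+1}$,
then zeros. Likewise, row $r_p+1$ has twos up to column $t_{n-p}$, then ones
up to column $t_{q+1}$, then zeros. Hence
\[F_\ell=A_pA_{n-q}B_qB_{n-p},\qquad a=r_{p+1}-r_p,\qquad b=t_{q+1}-t_q.\]
Thus $F_\ell$ is the label of the vertex $(p,q)$. By Theorem \ref{main} each
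$I_D$ is generated by the labels of its vertices, so $I_\ell=I_{D_\ell}$ by
induction. Since $D_N=T$, this proves $(iii)$. Finally, $\Delta_{D_\ell}$ is
obtained from $\Delta_{D_{\ell-1}}$ by adding the four cells with least vertex
$(p,q)$: a vertex of degree $(u,v)$, edges of degrees $(u+a,v)$ and $(u,v+b)$,
and a square of degree $(u+a,v+b)$. So Theorem \ref{main} gives $(ii)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An application: R\"omer's bound}

Give $S$ its standard grading. For a homogeneous ideal $I$, let $s$ be the
projective dimension of $S/I$. Let $\beta_i$ be the rank of the $i$th module
in the minimal free resolution of $S/I$, and let $M_i$ be the largest shift in
that module. R\"omer \cite{R} asked when
\begin{equation}\label{bound}
\beta_i\le\frac{1}{(i-1)!\,(s-i)!}\prod_{1\le j\le s,\ j\ne i}M_j
\qquad\text{for }i=1,\ldots,s.
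\end{equation}
The following result of \cite{GVT2}, proved again in \cite{C9}, now comes from
counting cells.

\begin{theorem}
If $Z\subseteq\popo$ is a set of double points with ACM support, then $S/I_Z$
satisfies \eqref{bound}.
\end{theorem}

\begin{proof}
Counting the vertices, edges, and squares of $\Delta_T$ gives
\[\beta_1=\binom{n+2}{2},\qquad\beta_2=n(n+1),\qquad\beta_3=\binom n2.\]
Since $r_p\ge p$ and $t_q\ge q$, the label \eqref{label} of a cell $c$ has
total degree at least $2n+\dim c$. So $M_i\ge2n+i-1$ for $1\le i\le s$. If
$n=1$, then $s=2$, and we have $\beta_1=3\le M_2$ and $\beta_2=2\le M_1$. If
$n\ge2$, then $s=3$, and \eqref{bound} follows from
\[\beta_1\le\tfrac12(2n+1)(2n+2),\qquad\beta_2\le2n(2n+2),\qquad
\beta_3\le\tfrac12\cdot2n(2n+1).\qedhere\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
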